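\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Pproj}{\mathrm{P}_{\mathrm{proj}}}
\newcommand{\NPproj}{\mathrm{NP}_{\mathrm{proj}}}
\newcommand{\Psch}{\mathrm{P}_{\mathrm{sch}}}
\newcommand{\NPsch}{\mathrm{NP}_{\mathrm{sch}}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Gr}{\operatorname{Gr}}
\numberwithin{equation}{section}

\title[Completeness of the resultant]{Completeness of the Resultant of Quadrics in Projective Complexity Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

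\begin{document}

\begin{abstract}
We prove that the variety of systems of $2N$ quadrics in $\PP^N$ with a common zero is complete for Isik's class $\NPproj$, over every field. The underlying reduction to quadrics preserves the scheme of solutions and applies to circuits of arbitrary degree. Over an algebraically closed field, we determine exactly which sequences of resultant varieties are complete. The resultant hypersurface is not among them, but every $\NPproj$ variety in $\PP^n$ is an intersection of $n+1$ of its linear sections.
\end{abstract}

\maketitle

Much of the interest of Valiant's theory \cite{Val79} comes from the fact that its complete objects, the determinant and the permanent, are classical. Isik \cite{Isi16} set up a parallel theory for sequences of projective varieties, related to the compact classes of Basu \cite{Bas12}. His class $\Pproj$ consists of the varieties cut out by small homogeneous circuits of small degree. The class $\NPproj$ consists of their images under projections $\PP^n\times\PP^m\to\PP^n$, and reductions are linear maps. His main theorem \cite[Theorem 1.19]{Isi16} gives an $\NPproj$-complete sequence, the universal circuit resultant, which encodes the universal circuits of Raz \cite{Raz08}. He left open the completeness of the classical candidate, the resultant of quadrics.

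The difficulty lies at infinity. In affine space, one turns a circuit into quadrics by introducing a variable for each gate. The homogenized equations $w_0w_c=w_aw_b$ typically have solutions with $w_0=0$ whatever the input is, so their projection is everything. Removing these solutions amounts to taking a projective closure, and Isik singles this out as the main obstacle \cite[Question 2.1]{Isi16}. A Veronese embedding does make any projective scheme an intersection of quadrics \cite{Mum70}, but in a space of exponential dimension.

Our main result is that the resultant variety of $2N$ quadrics in $\PP^N$ is $\NPproj$-complete over every field (Theorem~\ref{thm:complete}). It comes from a stronger statement. If a subscheme of $\PP^n\times\PP^{m_1}\times\dots\times\PP^{m_l}$ is defined by a circuit of size $s$, then it is \emph{isomorphic over $\PP^n$} to a linear family of intersections of $s^{O(1)}$ quadrics in $s^{O(1)}$ variables (Theorem~\ref{thm:universal}). The degrees may be exponential, and $l$ may grow with $s$. The universal circuit method needs polynomial degree and bounded $l$ \cite[Remark 1.22]{Isi16}; it follows from our theorem that neither restriction affects the class $\NPproj$.

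The proof takes no closures. We homogenize the circuit with respect to all of its variables at once, so that each stage of the computation becomes a morphism to a projective space. The graph of these morphisms lies in a product of many projective spaces and is cut out by bilinear equations. We then use multiplication of univariate polynomials to embed the product, as an intersection of quadrics, in a space of polynomial dimension.

How many equations does completeness require? Over an algebraically closed field we answer this for all choices of degrees. A sequence of resultant varieties is complete exactly when three quantities are polynomially large together: the number of variables, the number of nonlinear equations, and the excess of equations over variables (Theorem~\ref{thm:formats}). Thus the \emph{square} resultant, of $N+1$ quadrics in $\PP^N$, is not complete. It is not even complete among hypersurfaces (Proposition~\ref{prop:nohyp}). It becomes complete if a reduction may intersect $n+1$ linear sections (Theorem~\ref{thm:square}). It is also complete as it stands over $\mathbb{R}$, $\mathbb{Q}$ and finite fields, when solutions are taken in the ground field (Theorem~\ref{thm:complete}).

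Vanishing of the resultant is known to be NP-hard in the Boolean sense; see Grenet, Koiran and Portier \cite{GKP13} and the references there, and see \cite{AGS26} for recent upper bounds. Those reductions start from Boolean problems and do not reproduce a prescribed variety. Our results do not concern completeness in the Blum--Shub--Smale model, where witnesses range over affine space, and they do not answer the projective closure question itself.

In Section~\ref{sec:other} we treat three variations. Witnesses may be taken in Grassmannians without enlarging $\NPproj$. Under affine-linear reductions, a single square resultant captures every exponential product of circuits of arbitrary degree. Finally, the resultant is hard for the scheme-theoretic class $\Psch$, but provably not for $\NPsch$.

\section{Completeness of Resultants}

\subsection{Basic definitions}
Let $\FF$ be a field. Circuits have weighted sum gates and product gates, and their size is the number of edges. At the cost of a constant factor, we assume that every gate other than an input is a linear combination or a product of two earlier gates. The exponents in bounds of the form $s^{O(1)}$ are absolute.

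We recall the definitions of \cite{Isi16}. All ambient dimensions in a sequence are polynomially bounded. A sequence $(Y_k\subset\PP^{n(k)}\times\PP^{m(k)})$ is in $\Pproj$ if $Y_k$ is the zero-set of bihomogeneous polynomials whose number, degrees and homogeneous circuit size are polynomially bounded. The projections of such sequences to the first factor form $\NPproj$. A sequence $(X_k)$ \emph{reduces} to $(Z_k)$ if $X_k=\rho_k^{-1}(Z_{p(k)})$ for a polynomially bounded $p$ and linear embeddings $\rho_k$ of projective spaces. Zero-sets and their projections refer to $\FF$-points.

Our hardness results apply to the following larger supply of schemes.

\begin{definition}
A closed subscheme of $\PP^{a_1}\times\dots\times\PP^{a_T}$ has a \emph{presentation of size $s$} if it is the zero-scheme of multihomogeneous polynomials computed by a circuit whose size, number of variables and number of outputs are at most $s$.
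\end{definition}

There is no bound on the degrees, and intermediate gates need not be homogeneous.

\begin{definition}
A \emph{format} is a tuple $(N;d_1,\dots,d_M)$ of positive integers. Its \emph{resultant variety} is the set of systems of forms of degrees $d_1,\dots,d_M$ that have a common zero in $\PP^N$, inside the projective space of all such systems. When every $d_i$ is $2$, we denote it by $\Res_N^M$.
\end{definition}

The square resultant $\Res_N^{N+1}$ is the variety $\Res_{2,N}$ of \cite[Example 1.8]{Isi16}. A resultant variety is the projection of the \emph{incidence variety} of pairs (system, zero). Hence a sequence of resultant varieties is in $\NPproj$ whenever its ambient dimension is polynomially bounded. If $\FF$ is algebraically closed and $M=N+1$, the resultant variety is the zero-set of a form of degree $\sum_i\prod_{j\ne i}d_j$ \cite{Jou91}.

We will compare closed subschemes by comparing their points with values in an arbitrary local $\FF$-algebra $R$. A vector, tensor or polynomial over $R$ is \emph{unimodular} if one of its coefficients is a unit. An $R$-point of projective space is a unimodular vector up to a unit. We write $u\wedge v=0$ for the equations $u_iv_j=u_jv_i$, and use three elementary facts.
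\begin{itemize}
\item[-] If $u$ is unimodular, then $u\wedge v=0$ if and only if $v\in Ru$.
\item[-] If all $2\times2$ minors of all flattenings of a unimodular tensor vanish, then it is a tensor product of unimodular vectors, each unique up to a unit.
\item[-] A product of unimodular polynomials is unimodular, as one sees over the residue field.
\end{itemize}

\subsection{Products of projective spaces}
The Segre embedding of a product of $T$ lines has $2^T$ coordinates. We need a smaller substitute. The starting point is the classical observation that multiplication of polynomials is a bilinear map without zero divisors.

\begin{proposition}\label{prop:product}
Let $\Pi=\PP^{a_1}\times\dots\times\PP^{a_T}$ and $A=\sum_t(a_t+1)$. There is a multilinear closed embedding $\iota:\Pi\to\PP^m$, with $m<A^3$, whose image is cut out as a scheme by linear forms and quadrics. For each $t$ there is a matrix $C_t$ of linear forms on $\PP^m$, with $a_t+1$ rows, such that at every $R$-point $p=(p_1,\dots,p_T)$ of $\Pi$,
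\begin{equation}\label{eq:columns}
C_t(\iota(p))=p_t\otimes c_t\qquad\text{with $c_t$ unimodular.}
\end{equation}
\end{proposition}

\begin{proof}
View $p_t$ as a univariate polynomial of degree at most $a_t$. The coordinates of $\PP^m$ are the coefficients of polynomials $w_t(\alpha,\beta,\gamma)$, $1\le t\le T$, whose degrees in $\alpha,\beta,\gamma$ are at most $\sum_{j<t}a_j$, $a_t$, $\sum_{j>t}a_j$. There are at most $A^3$ of them. Define $\iota$ by
\[
w_t=(p_1\cdots p_{t-1})(\alpha)\cdot p_t(\beta)\cdot(p_{t+1}\cdots p_T)(\gamma).
\]
Each $w_t$ is multilinear in $p$ and unimodular, so $\iota$ is a morphism. Regard $w_t$ as a tensor with three indices, and let $C_t$ be its flattening with rows indexed by the powers of $\beta$. Then \eqref{eq:columns} holds.

Let $\Sigma\subset\PP^m$ be defined by the $2\times2$ minors of the flattenings of each $w_t$, together with the linear equations
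\begin{equation}\label{eq:link}
w_t(\alpha,\alpha,\gamma)=w_{t+1}(\alpha,\gamma,\gamma),\qquad 1\le t<T.
\end{equation}
The map $\iota$ factors through $\Sigma$. Conversely, let $w$ be an $R$-point of $\Sigma$. Over the residue field, some $w_t$ is nonzero. It is then a product of three nonzero univariate polynomials, so $w_t(\alpha,\alpha,\gamma)$ and $w_t(\alpha,\gamma,\gamma)$ are nonzero. By \eqref{eq:link}, its neighbours are nonzero too. Thus every $w_t$ is unimodular, and we can write
\[
w_t=u_t(\alpha)\,p_t(\beta)\,v_t(\gamma)
\]
with unimodular factors. In particular, the column spaces of the $C_t$ define a morphism $\Sigma\to\Pi$, $w\mapsto p$, which is a left inverse of $\iota$.

Equation \eqref{eq:link} now reads
\[
(u_tp_t)(\alpha)\,v_t(\gamma)=u_{t+1}(\alpha)\,(p_{t+1}v_{t+1})(\gamma).
\]
Hence $u_{t+1}=u_tp_t$ and $v_t=p_{t+1}v_{t+1}$ up to units. Since $u_1$ and $v_T$ are units, $w_t$ is a unit $\lambda_t$ times the $t$-th component of $\iota(p)$. Using \eqref{eq:link} once more gives $\lambda_t=\lambda_{t+1}$. So $w=\iota(p)$ in $\PP^m(R)$, and $\iota$ is an isomorphism onto $\Sigma$.
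\end{proof}

\begin{corollary}\label{cor:transport}
Let $Y\subset\Pi$ be a closed subscheme.
\begin{enumerate}[(i)]
\item If $Y$ is cut out by linear forms on single factors and bilinear forms on pairs of factors, then $\iota(Y)$ is cut out by quadrics.
\item If $Y$ has a presentation of size $s$, then $\iota(Y)$ has a presentation of size $s^{O(1)}$.
\end{enumerate}
\end{corollary}

\begin{proof}
In both cases we begin with the equations of $\Sigma$.

(i) Evaluate each linear equation in $p_t$ on all columns of $C_t$. Evaluate each bilinear equation in $p_t,p_{t'}$ on all pairs of columns of $C_t,C_{t'}$. By \eqref{eq:columns}, the results generate the same ideal of $R$ as the original equations. Finally, replace each linear form by its products with all coordinates.

(ii) Trying all tuples of columns would be too expensive. Instead, choose $B\in\{A,A+1\}$ nonzero in $\FF$, and run the circuit modulo $\alpha^B-1$. As its $t$-th group of inputs, use the coefficients in $\beta$ of $w_t(\alpha,\beta,\alpha)$. Each gate costs $O(B^2)$ operations, and $A\le s$. Each output $f$ gives $B$ forms in $w$, namely the coefficients of $1,\alpha,\dots,\alpha^{B-1}$.

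If $f$ has multidegree $(e_1,\dots,e_T)$, then at $\iota(p)$ these are the coefficients of
\[
f(p)\prod_t\Big(\prod_{j\ne t}p_j(\alpha)\Big)^{e_t}\quad\bmod\ \alpha^B-1.
\]
Over the algebraic closure of the residue field, $p_1\cdots p_T$ is nonzero and has degree less than $B$. It therefore does not vanish at one of the $B$ distinct roots of $\alpha^B-1$. So the multiplier of $f(p)$ remains unimodular after reduction, and the $B$ coefficients generate the ideal $(f(p))$.
\end{proof}

\subsection{Circuits as morphisms}

\begin{proposition}\label{prop:circuit}
Let $Y\subset\PP^m$ have a presentation of size $s$. There is a closed subscheme of a product $\PP^m\times\PP^{b_1}\times\dots\times\PP^{b_r}$, with $\sum(b_j+1)\le s^{O(1)}$, which is cut out by linear and bilinear forms and projects isomorphically onto $Y$.
\end{proposition}

\begin{proof}
List the gates as $1,y_0,\dots,y_m,g_1,\dots,g_T$, with $T=O(s)$, so that each $g_t$ is a linear combination or a product of two earlier entries. Let $\Gamma_t=\{1,y_0,\dots,y_m,g_1,\dots,g_t\}$. Its members have degree at most $2^t$, so
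\[
h^t_{i,g}=y_i^{2^t}\,g(y/y_i),\qquad 0\le i\le m,\quad g\in\Gamma_t,
\]
are forms of degree $2^t$. The vector $h^t$ contains every power $h^t_{i,1}=y_i^{2^t}$. Hence it is unimodular whenever $y$ is.

Each entry of $h^{t+1}$ is a quadratic form in $h^t$. Indeed, for $g,g'\in\Gamma_t$,
\[
h^{t+1}_{i,\lambda g+\mu g'}=h^t_{i,1}\,(\lambda h^t_{i,g}+\mu h^t_{i,g'}),
\qquad
h^{t+1}_{i,gg'}=h^t_{i,g}\,h^t_{i,g'},
\]
and the first formula also covers the gates already in $\Gamma_t$. Thus there are linear maps $L,L_t$ with $h^0=L(y)$ and $h^{t+1}=L_t(h^t\otimes h^t)$.

Consider the morphism
\[
y\longmapsto(h^0,\ h^0\otimes h^0,\ h^1,\ h^1\otimes h^1,\ \dots,\ h^T)
\]
from $\PP^m$ to a product of projective spaces, with coordinates $z^0,Z^0,\dots,z^T$. We claim that its graph is cut out by the bilinear equations
\begin{gather*}
z^0\wedge L(y)=0,\qquad z^{t+1}\wedge L_t(Z^t)=0,\\
z^t\wedge c=0\quad\text{for every row and every column $c$ of $Z^t$.}
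\end{gather*}
They hold on the graph. Conversely, take an $R$-point that satisfies them. The first equation gives $z^0=h^0$ up to a unit. If $z^t=h^t$ up to a unit, then the last equations give $Z^t=h^t\otimes h^t$ up to a unit. So $L_t(Z^t)$ is a unit multiple of the unimodular vector $h^{t+1}$, and the same follows for $z^{t+1}$. This proves the claim.

Now add the linear equations $z^T_{i,f}=0$ for all $i$ and all nonzero outputs $f$. On the graph they say $y_i^{2^T-\deg f}f(y)=0$. Some $y_i$ is a unit, so they define $Y$.
\end{proof}

\subsection{The resultant of quadrics}

\begin{theorem}\label{thm:universal}
Let $\FF$ be any field, and let $Y\subset\PP^n\times\PP^{m_1}\times\dots\times\PP^{m_l}$, $l\ge0$, have a presentation of size $s$. There are $N,M\le s^{O(1)}$ and forms $F_1,\dots,F_M$ of bidegree $(1,2)$ on $\PP^n\times\PP^N$ whose zero-scheme is isomorphic to $Y$ over $\PP^n$. One can take $N\ge n$, and arrange that
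\[
\rho:x\longmapsto(F_1(x,\cdot),\dots,F_M(x,\cdot))
\]
is injective. In particular, the projection of $Y$ to $\PP^n$ is $\rho^{-1}(\Res_N^M)$.
\end{theorem}

\begin{proof}
Write $\pi:Y\to\PP^n$ for the projection. By Corollary~\ref{cor:transport}(ii), we can embed $Y$ in a single $\PP^m$, with a presentation of size $s^{O(1)}$. By \eqref{eq:columns}, the graph of $\pi$ is defined in $\PP^n\times Y$ by the bilinear equations $x\wedge c=0$, where $c$ runs over the columns of $C_1(y)$.

Apply Proposition~\ref{prop:circuit}, and adjoin the factor $\PP^n$ together with these equations. We obtain a copy of $Y$ in a product of projective spaces with $s^{O(1)}$ coordinates in all. It is cut out by linear and bilinear forms, and $\pi$ is the projection to one of the factors.

Embed this product by Proposition~\ref{prop:product}. By Corollary~\ref{cor:transport}(i), $Y$ becomes the zero-scheme of quadrics $q_1,\dots,q_r$ in $\PP^N$, with $N,r\le s^{O(1)}$. The map $\pi$ is again given by the columns of a matrix $C(w)$ of linear forms, as in \eqref{eq:columns}. After embedding $\PP^N$ linearly in a larger space, we may assume that $N\ge n$ and $q_1\ne0$.

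Take as $F_1,\dots,F_M$ all products $x_iq_j(w)$, and all entries of $w_j\cdot(x\wedge c)$ for all coordinates $w_j$ and all columns $c$ of $C(w)$. When $x$ and $w$ are unimodular, these equations are equivalent to $q_j(w)=0$ and $x\wedge c=0$. So they define the graph of $\pi$. The forms $x_iq_1$ make $\rho$ injective.
\end{proof}

It remains to adjust the format. Define the \emph{width} of $(N;d_1,\dots,d_M)$ as
\[
\omega=\min(N,\ a,\ M-N),\qquad\text{where } a=\#\{i:d_i\ge2\}.
\]

\begin{lemma}\label{lem:padding}
Let $X=\rho^{-1}(\Res_N^M)\subset\PP^n$, with $\rho$ a linear embedding. Then $X$ is a linear pullback of the resultant variety of every format of width at least $M(N+1)+n$.
\end{lemma}

\begin{proof}
Let the format be $(N';d_1,\dots,d_{M'})$, and let $\rho$ be given by $F_1,\dots,F_M$. Assign to each pair $(i,j)$ a position of some degree $d\ge2$, and put $w_j^{d-2}F_i$ there. These $M(N+1)$ forms have the same zeros as the $F_i$.

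Let $u_1,\dots,u_r$ be the $r=N'-N$ extra variables. At least $r+n$ positions remain. For $1\le k\le r+n$, fill the $k$-th of them with
\begin{equation}\label{eq:kill}
\sum_{i+j=k}x_iu_j^{d},
\end{equation}
where $d$ is the degree of that position. Put $0$ in all other positions. If $u\neq0$, let $i$ and $j$ be least with $x_i\ne0$ and $u_j\ne0$. For $k=i+j$, the sum \eqref{eq:kill} has exactly one nonzero term. So these equations force $u=0$.
\end{proof}

\begin{theorem}\label{thm:complete}
Over every field, $(\Res_N^{2N})$ is $\NPproj$-complete. If $\FF$ has a quadratic extension, then $(\Res_N^{N+1})$ is $\NPproj$-complete as well.
\end{theorem}

\begin{proof}
Both sequences are in $\NPproj$. The format of $\Res_N^{2N}$ has width $N$, so the first statement follows from Theorem~\ref{thm:universal} and Lemma~\ref{lem:padding}.

For the second, let $\nu$ be a binary quadratic form with no nontrivial zero over $\FF$. Start with the system of Theorem~\ref{thm:universal}. Add $r=M+n$ pairs of variables $u_j,u_j'$ and the $r+n$ equations $\sum_{i+j=k}x_i\nu(u_j,u_j')=0$. As in \eqref{eq:kill}, these force the new variables to vanish at every $\FF$-point. There are now $2r$ equations in $N+1+2r$ variables. Adding zero forms makes the system square.
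\end{proof}

\begin{corollary}\label{cor:robust}
Suppose that $Y_k\subset\PP^{n(k)}\times\PP^{m_1}\times\dots\times\PP^{m_{l(k)}}$ have presentations of polynomial size. Then their projections to $\PP^{n(k)}$ form a sequence in $\NPproj$.
\end{corollary}

\begin{proof}
The forms of Theorem~\ref{thm:universal} define a sequence in $\Pproj$ with the same projections.
\end{proof}

\begin{remark}
The projected variety $X$ may also lie in a product $\Pi$ of polynomially many factors, the case left out in \cite[Remark 1.22]{Isi16}. Adjoining the equations $y\wedge\iota(p)=0$ shows that $\iota(X)$ is in $\NPproj$. Hence $X$ is the pullback of a resultant variety under a multilinear map of polynomial circuit size.
\end{remark}

\subsection{Which resultants are complete}
For the rest of the paper, $\FF$ is algebraically closed. We use the following standard fact about general choices. For its application to linear combinations of equations, see \cite{GKP13, DTZ26}.

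\begin{lemma}\label{lem:general}
Let $V$ be a possibly reducible quasi-projective variety of dimension at most $\delta$, and let $B$ be an irreducible variety. Let $W\subset V\times B$ be closed, with no point of $V$ in every fibre $W_b$. Then there are $b_0,\dots,b_\delta\in B$ with $W_{b_0}\cap\dots\cap W_{b_\delta}=\emptyset$.
\end{lemma}

\begin{proof}
Pick a point on each irreducible component of the intersection obtained so far. A general $W_b$ misses all these points, so intersecting with it lowers the dimension.
\end{proof}

\begin{theorem}\label{thm:formats}
Consider a sequence of formats with polynomially bounded ambient dimension and with widths $\omega_k$. Its resultant varieties form an $\NPproj$-complete sequence if and only if there is an $\varepsilon>0$ such that
\[
\max_{j\le k}\omega_j\ge k^{\varepsilon}\qquad\text{for all large $k$.}
\]
\end{theorem}

\begin{proof}
The condition is sufficient by Theorem~\ref{thm:universal} and Lemma~\ref{lem:padding}.

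For necessity, choose $D\in\{2^n,2^n+1\}$ nonzero in $\FF$, and let
\[
X_n=\{x_0^D=x_1^D,\ x_2=\dots=x_n=0\}\subset\PP^n.
\]
This is a set of $D$ points on a line, and $(X_n)\in\NPproj$ by Corollary~\ref{cor:robust}. Suppose that $X_n$ is the pullback, under $\rho$, of the resultant variety of $(N;d_1,\dots,d_M)$.

We must have $M>N$, since otherwise every system has a zero. The incidence variety is irreducible of codimension $M$. Its fibre over the system $(w_1^{d_1},\dots,w_N^{d_N},0,\dots,0)$ is one point. So the resultant variety has codimension $M-N$. Its pullback is finite and nonempty, which gives
\[
M-N\ge n.
\]

Next choose $x^*\notin X_n$ on the line. Select $r$ of the linear equations so that, at $x^*$, they form a basis for the span of all the linear equations. They define a possibly empty $\PP^{N-r}$, on which the $a$ nonlinear equations of $\rho(x^*)$ have no common zero. Hence $N+1-r\le a$.

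Put $d=\max d_i$. By Lemma~\ref{lem:general}, there are $N+1-r$ combinations $\sum_ic_i(w)F_i(x,w)$ of the equations, with $\deg c_i=d-d_i$, that have no common zero on $\PP^{N-r}$ when $x=x^*$. Take the resultant of these combinations and the $r$ selected linear equations. It is a form in $x$ of degree at most $(N+1)d^{N+1-r}$, which vanishes on $X_n$ but not at $x^*$. Therefore
\[
2^n\le(N+1)\,d^{\min(a,N+1)}.
\]

If the sequence is complete, the format can be taken with index $p(n)\le n^c$ for large $n$. Then $N$ and $d$ are polynomially bounded in $n$, and the two inequalities give $\omega_{p(n)}\ge\sqrt n$ for large $n$. Taking $n=\lfloor k^{1/c}\rfloor$ proves the condition.
\end{proof}

The square resultant has width $1$. It fails to be complete because its pullbacks have codimension at most one. Allowing intersections repairs this.

\begin{theorem}\label{thm:square}
Let $X\subset\PP^n$ be the projection of a scheme with a presentation of size $s$. There are $N\le s^{O(1)}$ and linear embeddings $\rho_0,\dots,\rho_n$ such that
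\[
X=\bigcap_{i=0}^n\rho_i^{-1}\big(\Res_N^{N+1}\big).
\]
Consequently, all sequences in $\NPproj$ are zero-sets of homogeneous circuits of polynomial size, with unrestricted degree, if and only if $(\Res_N^{N+1})$ is.
\end{theorem}

\begin{proof}
Take $F=(F_1,\dots,F_M)$ from Theorem~\ref{thm:universal}. For an $(N+1)\times M$ matrix $b$, put $\rho_b(x)=bF(x,\cdot)$. The matrices for which $\rho_b$ is injective form an open set $B$. It is nonempty because $N\ge n$ and $F$ contains $x_0q_1,\dots,x_nq_1$.

Every pullback $\rho_b^{-1}(\Res_N^{N+1})$ contains $X$. If $x\notin X$, then Lemma~\ref{lem:general}, applied on $\PP^N$, gives a matrix $b$ for which $\rho_b(x)$ has no zero. This is an open condition, so we may take $b\in B$. Now apply Lemma~\ref{lem:general} to $V=\PP^n\setminus X$. The last statement follows by substituting the $\rho_i$ into a circuit for $\Res_N^{N+1}$.
\end{proof}

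The number $n+1$ cannot be lowered in general, as $X=\emptyset$ shows. One might still expect a single pullback to suffice when $X$ is a hypersurface. This fails for the resultant, and for every other candidate.

\begin{proposition}\label{prop:nohyp}
For every sequence $(H_k)$ of hypersurfaces in $\NPproj$, there is a sequence of irreducible plane curves in $\NPproj$ that does not reduce to $(H_k)$.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:square}, $\deg H_k\le(N+1)2^N$ with $N$ polynomially bounded in $k$. So $\prod_{k\le2^n}\deg H_k$ has at most $2^{O(n)}$ prime factors, and some prime $p\le2^{O(n)}$ does not divide it.

The irreducible curve $x_0^p=x_1^{p-1}x_2$ has a presentation of size $O(n)$. These curves form a sequence in $\NPproj$ by Corollary~\ref{cor:robust}. Suppose that the $n$-th curve is a linear pullback of $H_k$. Then the equation of $H_k$ pulls back to a nonzero constant times a power of $x_0^p-x_1^{p-1}x_2$. Thus $p$ divides $\deg H_k$, which forces $k>2^n$.
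\end{proof}

\section{Other Versions}\label{sec:other}

\subsection{Witnesses in Grassmannians}
Many varieties are defined by the existence of a subspace. Examples are the cubics that contain a linear space of half their dimension, and the trilinear forms that vanish on a product of subspaces of given dimensions. Their membership in $\NPproj$ is not evident: Pl\"ucker coordinates are exponentially many, and linear independence of a basis is an open condition. We enforce that condition with a linear space of matrices of large rank, as in rank-metric codes.

Let $Y\subset\PP^n\times\prod_j\Gr(k_j,m_j)$ be a closed subset, with $1\le k_j<m_j$. A \emph{presentation} of $Y$ is a circuit in $x$ and in $k_j\times m_j$ matrices $u_j$, whose outputs are homogeneous in $x$ and in each $u_j$. When $x\ne0$ and all $u_j$ have full rank, the outputs must vanish exactly if $x$ and the row spaces form a point of $Y$. Size is measured as before.

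\begin{theorem}\label{thm:grass}
If a sequence of such sets has presentations of polynomial size, then its projections to $\PP^n$ form a sequence in $\NPproj$. In particular, they reduce to $(\Res_N^{2N})$.
\end{theorem}

\begin{proof}
Consider one factor $\Gr(k,m)$, and put $r=km$. The $r\times m$ matrices of rank less than $k$ form a cone of codimension $c=(r-k+1)(m-k+1)$. Choose a $c$-dimensional linear space $\mathcal D$ that meets this cone only in $0$. For any $U\in\Gr(k,m)$, the matrices with rows in $U$ have codimension $r(m-k)<c$. So $U$ contains the rows of a nonzero element of $\mathcal D$, and is therefore its row space. Thus
\[
Z=\{D\in\PP(\mathcal D):\operatorname{rank}D\le k\}
\]
maps onto $\Gr(k,m)$. By Lemma~\ref{lem:general}, $Z$ is the zero-set of $c$ determinants $\det(PDQ)$ of order $k+1$, with $P,Q$ constant matrices. These have circuits of polynomial size \cite{Ber84}.

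Construct such a $Z_j$ for each factor. Lemma~\ref{lem:general} gives $1+\sum\dim Z_j$ tuples $(A_j)_j$ of $k_j\times r_j$ matrices with the following property: at each point $(D_j)_j$ of $\prod Z_j$, one of the tuples makes every $A_jD_j$ have rank $k_j$. Define $Y'\subset\PP^n\times\prod Z_j$ by evaluating the circuit at $(x,(A_jD_j)_j)$ for all these tuples.

A point of $Y'$ maps to $Y$, by the choice of the tuples. Conversely, at a point of $Y$ the outputs vanish on all bases of the subspaces. By density, they vanish on all matrices with rows in those subspaces. So $Y'$ is the full preimage of $Y$, and Corollary~\ref{cor:robust} applies to it.
\end{proof}

\subsection{Affine hypersurfaces}
The obstruction in Proposition~\ref{prop:nohyp} disappears under affine-linear reductions, since the hyperplane at infinity can absorb part of the degree. In this setting a single square resultant handles one equation with Boolean witnesses. The hypersurfaces that arise are the zero-sets of the exponential products studied by Koiran and Perifel \cite{KP06}.

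\begin{theorem}\label{thm:affine}
Let $g(x_1,\dots,x_n,e_1,\dots,e_m)$ be a polynomial of any degree, computed by a circuit of size $s\ge n+m$. For some $N\le s^{O(1)}$, there are $N+1$ quadratic forms in $N+1$ variables, with coefficients affine-linear in $x$, whose resultant has the same zero-set in $\FF^n$ as
\[
\prod_{e\in\{0,1\}^m}g(x,e).
\]
\end{theorem}

For $m=0$, this is an analogue for general circuits of the universality of the determinant for formulas \cite{Val79}, at the level of zero-sets. The proof uses three familiar devices. They are trees of square roots, as in conic programming \cite{BN01}; chains of binomials like those in the extremal examples for the Nullstellensatz \cite{Bro87}; and the transition determinant from linkage \cite{PS74}.

A \emph{tower} over variables $w_0,\dots,w_r$ is a list of new variables, each with one equation $u^2=q$. Here $q$ is a quadratic form in the preceding variables, with coefficients affine-linear in $x$. Any values of $w_0,\dots,w_r$ extend to a solution of a tower, and zero extends only by zero.

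Given variables $u,u'$, scalars $\lambda,\mu$ and $K=2^t\ge2$, there is a tower of length $K-1$ whose last variable always satisfies
\begin{equation}\label{eq:sum}
v^K=\lambda u^K+\mu u'^K.
\end{equation}
To build it, factor the right side into $K$ linear forms. Adjoin the square roots of their products in pairs, and repeat until one variable is left.

\begin{lemma}\label{lem:roots}
Let $h\in\FF[x,w_1,\dots,w_r]$ have degree and circuit size at most $S$. There is a $K_0\le S^{O(1)}$ such that, for every power of two $K\ge K_0$, some tower of length $(SK)^{O(1)}$ has the following property. In every solution, its last variable satisfies $v^K=h$ if $w_0=1$, and $v=0$ if $w_0=0$.
\end{lemma}

\begin{proof}
By the depth reduction of \cite{VSBR83}, $h$ has a circuit of size $S^{O(1)}$ and fan-in two in which every path meets $O(\log S)$ product gates. Say that $u$ represents a gate at level $t$ if $u^{2^t}$ equals that gate whenever $w_0=1$.

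The inputs are represented at level $1$ by $u^2=w_0w_j$, by $u^2=x_iw_0^2$, or by $u^2=\lambda w_0^2$. The equation $v^2=w_0u$ raises the level by one. For two gates represented at level $t$, equation \eqref{eq:sum} represents a linear combination at level $t$, and $v^2=uu'$ represents the product at level $t+1$. So $h$ is represented at level $O(\log S)$, and at any higher level. If $w_0=0$, all the new variables vanish in turn.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:affine}]
We construct two lists $E$ and $G$, each of $r$ polynomials in $r$ variables $w_1,\dots,w_r$. The first describes the computation exactly. The second consists of quadratic consequences of the first, with no zeros at infinity.

List the gates starting with $1,e_1,\dots,e_m$. Write every later gate as a product $ab$ or a sum $\lambda a+\mu b$ of earlier ones, with $\lambda,\mu\in\FF\cup\{x_1,\dots,x_n\}$. In particular, $x_i$ is the sum $x_i\cdot1+0\cdot1$. Number the gates backwards by positive integers $k(c)=O(s)$, so that $k(a)>k(c)$ if $a$ precedes $c$.

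For a gate $c$, put $k=k(c)$ and introduce variables $[c]_0,\dots,[c]_k$. The variable $[c]_j$ stands for $c^{2^j}$. If $c=\lambda a+\mu b$, introduce also $\sigma_i,\tau_i$ for $0\le i<k$, and use the abbreviations
\[
\sigma_k=[a]_k,\qquad\tau_k=[b]_k,\qquad\pi_i=\prod_{i\le j<k}[c]_j.
\]
For every gate, both lists contain $[c]_j^2-[c]_{j+1}$ for $0\le j<k$. The other entries are as follows, with $0\le i<k$.
\[
\begin{array}{l|l|l}
\text{gate }c&E&G\\ \hline
1&[c]_0-1&[c]_k^2-[c]_k\\[2pt]
e_j&[c]_0^2-[c]_0&[c]_k^2-[c]_k\\[2pt]
ab&[c]_0-[a]_0[b]_0&[c]_k^2-[a]_{k+1}[b]_{k+1}\\[2pt]
\lambda a+\mu b&[c]_0-\lambda[a]_0-\mu[b]_0&[c]_k([c]_k-\lambda\sigma_0-\mu\tau_0)\\[2pt]
&\sigma_i-[a]_i\pi_i&\sigma_i^2-[c]_k\sigma_{i+1}\\[2pt]
&\tau_i-[b]_i\pi_i&\tau_i^2-[c]_k\tau_{i+1}
\end{array}
\]
Each list has one entry per variable. We need three properties.

(a) \emph{For each $x$, the zeros of $E$ correspond to the points $e\in\{0,1\}^m$, and satisfy $[g]_0=g(x,e)$.} This is immediate.

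(b) \emph{For each $x$, the quadratic parts of the entries of $G$ vanish simultaneously only at $w=0$.} Suppose that they vanish, and that the variables of the gates before $c$ are zero. The entries common to both lists give $[c]_j=0$ for $j<k$. For a sum gate, descending induction gives $\sigma_i=\tau_i=0$. In every case the remaining entry then gives $[c]_k=0$.

(c) \emph{We have $G=AE$, where the entries of the matrix $A$ are polynomials in $x,w$ of degree and circuit size $s^{O(1)}$.} Write $\equiv$ for congruence modulo $E$. For the first two kinds of gate, $[c]_0^2\equiv[c]_0$, and so
\[
[c]_{j+1}-[c]_0\equiv([c]_j-[c]_0)([c]_j+[c]_0).
\]
Hence $[c]_k\equiv[c]_0$ and $[c]_k^2\equiv[c]_k$. For a product gate, put $\delta_j=[c]_j-[a]_j[b]_j$. Then $\delta_0\equiv0$ and $\delta_{j+1}\equiv\delta_j([c]_j+[a]_j[b]_j)$. The entry of $G$ is congruent to $\delta_k([c]_k+[a]_k[b]_k)$. For a sum gate,
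\[
[c]_i\pi_i\equiv[c]_{i+1}\pi_{i+1}\equiv\dots\equiv[c]_k.
\]
It follows that $\lambda\sigma_0+\mu\tau_0\equiv[c]_0\pi_0\equiv[c]_k$ and
\[
\sigma_i^2\equiv[a]_i^2\,([c]_i\pi_i)\,\pi_{i+1}\equiv[c]_k[a]_{i+1}\pi_{i+1}\equiv[c]_k\sigma_{i+1}.
\]
The same holds for $\tau_i$. Each derivation has $O(s)$ steps. A step multiplies the preceding congruence by a polynomial and adds multiples of entries of $E$, and all multipliers have degree and circuit size $O(s)$. This gives the bounds on $A$.

Choose a power of two $K$, with $4\le K\le s^{O(1)}$, for which Lemma~\ref{lem:roots} applies to every $E_j$. Put
\[
\Lambda=I+\operatorname{diag}\big(G_j^{K/2-1}\big)A,\qquad
\Delta=\det\Lambda,\qquad h=1-\Delta+\Delta\,[g]_0.
\]
Then $(\Lambda E)_j=E_j+G_j^{K/2}$. By (c) and \cite{Ber84}, $h$ has degree and circuit size $s^{O(1)}$.

Now build a tower over $w_0,\dots,w_r$. For $1\le j\le r$, adjoin:
\begin{itemize}
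\item[-] $u_j$, with $u_j^2$ equal to the homogenization of $G_j$ by $w_0$;
\item[-] $v_j$, given by Lemma~\ref{lem:roots} for $E_j$ and $K$;
\item[-] $z_j$, given by \eqref{eq:sum}, with $z_j^K=u_j^K+v_j^K$.
\end{itemize}
Also adjoin $z_0$, given by Lemma~\ref{lem:roots} for $h$ and a suitable exponent. Impose the $r+1$ equations $z_0^2=\dots=z_r^2=0$. With the equations of the tower, this is a square system of $s^{O(1)}$ quadrics, affine-linear in $x$.

In a solution with $w_0=0$ we have $v_j=0$, and hence $u_j=0$. By (b), $w=0$, so the solution is trivial. Solutions with $w_0=1$ exist exactly when some $w$ satisfies $\Lambda E=0$ and $h=0$. The second equation forces $\Delta\ne0$, so the first gives $E=0$. At a zero of $E$ we have $G=0$, $\Lambda=I$ and $h=[g]_0$. The two equations are therefore equivalent to $E=0$ and $[g]_0=0$. By (a), they are solvable exactly when $g(x,e)=0$ for some $e\in\{0,1\}^m$.
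\end{proof}

We do not know whether this extends to arbitrary projective witnesses.

\begin{question}
Is every sequence of hypersurfaces in $\NPproj$, restricted to affine charts, an affine-linear pullback of square resultants of polynomial size?
\end{question}

\subsection{Scheme-theoretic reductions}
The classes $\Psch$ and $\NPsch$ of \cite[Section 2.2]{Isi16} use zero-schemes, scheme-theoretic images and scheme-theoretic pullbacks. The incidence variety is smooth, so its scheme-theoretic image is $\Res_N^M$ with the reduced structure. We consider reductions to the doubly indexed family $(\Res_N^M)$, with both indices polynomially bounded.

Theorem~\ref{thm:universal} preserves the scheme of witnesses. This does not settle hardness for $\NPsch$, because scheme-theoretic images need not commute with pullback. Call a sequence of subschemes $X_k\subset\PP^{n(k)}$ \emph{unambiguous} if there are schemes $Y_k$, with presentations of polynomial size, that project isomorphically onto the $X_k$.

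\begin{theorem}\label{thm:scheme}
For scheme-theoretic reductions, the following hold.
\begin{enumerate}[(i)]
\item Every unambiguous sequence reduces to $(\Res_N^M)$. This includes every sequence of subschemes of projective spaces in $\Psch$.
\item If $(X_k)$ reduces to $(\Res_N^M)$ and each $X_k$ lies in a hyperplane, then $(X_k)$ is unambiguous.
\item $(\Res_N^M)$ is not $\NPsch$-hard.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\mathcal I$ be the incidence variety. Let $U$ be the open set of systems whose zero-scheme is empty or a single reduced point. Over $U$, the projection from $\mathcal I$ is proper with fibres of length at most one. It is therefore finite, and a closed embedding by Nakayama's lemma. So $\mathcal I|_U\cong\Res_N^M\cap U$. If nonempty, this scheme is smooth of codimension $M-N$ in $U$.

(i) Apply Theorem~\ref{thm:universal} to $Y_k$. The map $\rho$ takes values in $U$. Hence $\rho^{-1}(\Res_N^M)\cong\rho^*\mathcal I\cong Y_k\cong X_k$ over $\PP^{n(k)}$.

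(ii) We claim that a form vanishing on $\Res_N^M$ has zero differential at every system $F\notin U$. For the square resultant this is classical; see \cite{GKZ94}. Suppose first that $F$ has two distinct zeros. The systems vanishing at one of them form a linear space through $F$ inside $\Res_N^M$. The two linear spaces span the ambient space, so the claim holds at $F$.

In general, $F$ vanishes on a subscheme of length two. Every such subscheme imposes two independent conditions on quadrics. So the pairs (subscheme, system vanishing on it) form a vector bundle over the irreducible Hilbert scheme of two points. Thus $F$ is a limit of systems with two distinct zeros, and the claim follows.

Now let $X=\rho^{-1}(\Res_N^M)$ lie in a hyperplane. At each $x\in X$, the ideal of $X$ is not contained in the square of the maximal ideal. By the claim, $\rho(x)\in U$. Hence $X\cong\rho^*\mathcal I$, which proves (ii). It also shows that $X$ is locally defined by $M-N$ equations.

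(iii) Use coordinates $x_0,z,u_1,v_1,\dots,u_n,v_n$ on $\PP^{2n+1}$ and $y_1,\dots,y_n$ on $\PP^{n-1}$. The equations
\[
z=0,\qquad y_iy_j=0\ \ (i\ne j),\qquad y_iu_i=y_iv_i=0
\]
define a disjoint union of $n$ reduced linear spaces. Its scheme-theoretic image $X_n\subset\PP^{2n+1}$ has ideal
\[
(z)+\bigcap_{i=1}^n(u_i,v_i)=(z)+\prod_{i=1}^n(u_i,v_i).
\]
The sequence $(X_n)$ is in $\NPsch$, and each $X_n$ lies in a hyperplane. At $[1:0:\dots:0]$, this monomial ideal needs $2^n+1$ local generators. By the proof of (ii), any reduction has $M-N>2^n$.
\end{proof}

We do not know whether $\NPsch$ has any complete sequence.

\end{document}
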